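\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\Av}{{\rm Av}}

\begin{document}

\begin{center}
{\Large\bf Two loop scattering on D-branes\\[2mm] and the curvature of $AdS_5\times S^5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the planar four point amplitude of massless open strings on probe D3-branes, with up to two worldsheet holes ending on a distant stack. Both loop integrals converge. We derive their large distance expansion to all orders in gradients, exactly in $\alpha's$ and $\alpha't$. The second hole inserts the sigma model vertex of the brane geometry with the correct coefficient. We combine this result with gauge/string duality and with the higher dimensional dual conformal covariance of the planar integrand. After an inversion that turns the stack into a four-sphere, the $n$-th curvature correction on $AdS_5\times S^5$ involves only $n$ flat space loops. This gives the Coulomb branch amplitude of planar ${\cal N}=4$ SYM through order $1/\lambda$, one order beyond the existing bootstrap result, with no ansatz and no spectral input. Its Regge trajectory reproduces the known strong coupling expansion of the cusp anomalous dimension.
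\end{abstract}

\section{Introduction}

A loop of an open string is a hole in the worldsheet, and a hole can be read in two ways. It is a quantum correction to a process in flat space. It is also a closed string emitted by the D-brane on which the hole ends. The second reading suggests that the sum over holes builds the curved geometry of the branes. If so, flat space loop amplitudes should be able to replace the quantization of a string in a Ramond--Ramond background.

This was proposed by Park \cite{Park}, who wrote down the one loop four point amplitude on D3-branes and conjectured that counter vertices for its divergence exponentiate into the sigma model of the D3-brane or AdS geometry. The proposal was pursued in \cite{Park2}, without an evaluation of the two loop integral. One part of it has to be changed. The closed string end of the D3-brane annulus converges, so the geometry must be sought in the finite value of the amplitude.\footnote{The estimate $\int dy/y^2$ of \cite{Park}, with $y=-\ln w$, leaves out three integrals $\int d\rho_r/\rho_r$ over $w<\rho_r<1$. They supply $y^3$, and the behavior at $y\to0$ is $\int y\,dy$.} At linear order this is understood: a small hole changes the Regge slope \cite{GS} and sources the long range field of the brane \cite{DiV}. Kruczenski has argued further that in a light-cone gauge the holes add to the Hamiltonian a term linear in the harmonic function \cite{Kru}.

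A demanding test is to compute something on $AdS_5\times S^5$ that is not yet known. Open string scattering on a probe D3-brane there is dual to scattering on the Coulomb branch of planar ${\cal N}=4$ SYM \cite{AM,AHPS}. At large 't Hooft coupling $\lambda$ it reduces to the Veneziano amplitude. Alday, Armanini, H\"aring and Zhiboedov obtained the $1/\sqrt\lambda$ correction by imposing the pole structure and the known Regge trajectory on a worldsheet ansatz \cite{AAHZ}. To our knowledge no further order is available.\footnote{For closed strings the bootstrap has reached the third and fourth curvature corrections \cite{closed}, and the terms of highest transcendental weight have been derived from the pure spinor string \cite{AH}. Those works concern a different observable.}

We obtain two results. The first, eq.~(\ref{master}), is the complete large distance expansion of the flat space amplitude with one and two holes. It follows from the standard superstring integrands, with error estimates, and uses no duality. The second, eqs.~(\ref{M1}) and (\ref{M2}), is the Coulomb branch amplitude through order $1/\lambda$, with its full dependence on the Mandelstam variables. Here we assume gauge/string duality, in the form stated in sec.~3.1. One would expect the near horizon geometry to need infinitely many holes. The new step is a dual conformal inversion after which the harmonic function is $1+O(1/\sqrt\lambda)$ near the worldsheet, so that two holes suffice.

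Sec.~2 contains the flat space computation. In sec.~3 we derive the curvature corrections, extract low energy coefficients, and test the result against the cusp anomalous dimension. We close with some open problems. An appendix lists the integrals used in the test.

\section{Computations with one and two holes}

We place the external states on probe branes and keep the leading power of the number $N$ of source branes at each loop order. The worldsheet is then a disc with four vertex operators on its outer boundary and with holes on the source. We write $M$ for the color-ordered amplitude divided by the Yang--Mills tree amplitude. This removes all dependence on polarizations.

\subsection{four point amplitudes}

Introduce ten dimensional dual coordinates by $y_{i+1}-y_i=k_i$. Their transverse components are brane positions divided by $2\pi\alpha'$. With $U=\pi\sqrt{\alpha'}\,y$, $U_{ij}=U_i-U_j$, $S=\alpha's$ and $T=\alpha't$,
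\be
U_{i,i+1}^2=0,\qquad U_{13}^2=-\pi^2S,\qquad U_{24}^2=-\pi^2T. \label{kin}
\ee
The $i$-th arc of the boundary lies between punctures $i-1$ and $i$ and carries the point $U_i$. Hole $I$ carries a point $W_I$, made of its Wick rotated loop momentum and the position of its brane. The sum over branes and the loop integral define a measure $\mu$. For $N$ D3-branes it is $d\mu=\lambda\,d^4W/16\pi^4$ on a four-plane, with $\lambda=4\pi g_sN$. We keep $\mu$ general and write
\be
M=V+\int d\mu\,I_1+\frac12\iint d\mu\,d\mu\,I_2+\cdots,\qquad
V=\frac{\Gamma(1-S)\Gamma(1-T)}{\Gamma(1-S-T)}.
\ee

Let $A,B$ run over the arcs and holes, with $U_I=W_I$. Let $\varpi_A$ be the harmonic function equal to one on $A$ and to zero on the rest of the boundary. At fixed loop momenta the Koba--Nielsen factor is $e^{-\cE}$, where $\cE$ is the action of the harmonic map $\sum\varpi_AU_A$:
\be
\cE=\sum_{A<B}C_{AB}U_{AB}^2,\qquad
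C_{AB}=-\frac1\pi\int\nabla\varpi_A\cdot\nabla\varpi_B\geq0 . \label{E}
\ee
Adjacent arcs drop out by (\ref{kin}). On the outer boundary the abelian differentials are the positive measures $\omega_I=|\partial_n\varpi_I|\,ds/\pi$, whose total masses we call $c_I$. For two holes, let $c_3$ be the coefficient $C_{AB}$ between the holes. The period matrix of the double is then proportional to
\be
\tau=\begin{pmatrix}c_1+c_3&-c_3\\-c_3&c_2+c_3\end{pmatrix},\qquad 0<c_1,c_2,c_3<\infty .
\ee

The one loop integrand \cite{GS} and the chiral two loop integrand \cite{DP}, in its open string form \cite{Tourkine}, give
\begin{align}
I_1&=-U_{13}^2U_{24}^2\int\frac{dc_1}{c_1}\int_{\rm cyc}\prod_{i=1}^4\omega_1(i)\;e^{-\cE},\label{I1}\\
I_2&=-U_{13}^2U_{24}^2\int d^3c\int_{\rm cyc}
\left(U_{13}^2\Delta_{41}\Delta_{23}+U_{24}^2\Delta_{12}\Delta_{34}\right)e^{-\cE}.\label{I2}
\end{align}
The punctures are integrated in cyclic order, and $\Delta_{ij}=\omega_1(i)\omega_2(j)-\omega_2(i)\omega_1(j)$.

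The constants in front are fixed by the field theory limit, in which the $C_{AB}$ become Schwinger parameters. There (\ref{I1}) becomes the box $-U_{13}^2U_{24}^2/\prod_i(U_i-W_1)^2$. In (\ref{I2}), when punctures $1,2$ face one hole and $3,4$ the other, $-d^3c\,\Delta_{41}\Delta_{23}$ becomes the flat measure on seven Schwinger parameters. Each double box therefore appears with unit coefficient, as required by \cite{BRY}. No constant remains to be adjusted.

\subsection{large distance expansion}

The answer is expressed on the unit disc. Put the punctures at angles $\psi_i$ and let $2\pi a_i$ be the length of arc $i$, so that $\sum a_i=1$ and $\int d^3a=1/6$. The Koba--Nielsen factor of the disc is
\be
K=x^{-S}(1-x)^{-T},\qquad
x=\frac{\sin\pi a_2\,\sin\pi a_4}{\sin\pi(a_1+a_2)\,\sin\pi(a_2+a_3)} .
\ee
Seen from the interior point $e^{-L+i\sigma}$, arc $i$ has harmonic measure
\be
b_i=\int_{\psi_{i-1}}^{\psi_i}\frac{d\psi}{2\pi}P(\psi),\qquad
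P(\psi)=\frac{\sinh L}{\cosh L-\cos(\psi-\sigma)} .
\ee
A prime will denote $\partial_\sigma$, so that $2\pi b_i'=P(\psi_{i-1})-P(\psi_i)$. We also set
\begin{gather}
U(a)=\sum_ia_iU_i,\qquad
\langle\cdots\rangle=\int_0^\infty dL\int_0^{2\pi}\frac{d\sigma}{2\pi}\,(\cdots),\nonumber\\
F(a,b)=\frac{\pi^2}{2}\left[S(a_1b_3+a_3b_1)+T(a_2b_4+a_4b_2)\right],\qquad F(a)=F(a,a).
\end{gather}
Since $\sum b_i'=0$, eq.~(\ref{kin}) gives $F(b')=(\partial_\sigma U(b))^2$.

Fix the $U_i$, with ${\rm Re}\,S,{\rm Re}\,T\leq0$. Let $W_1\neq W_2$ be real, with $|W_I|\geq r$, and put $h_I(U)=6\pi^2/(U-W_I)^8$. We show that for large $r$ and every $n_0$,
\begin{align}
I_1={}&-\pi^2ST\int d^3a\,K\,h_1(U(a))+O\big(e^{-r/2}|W_1|^{-8}\big),\label{I1exp}\\
I_2={}&2\pi^2ST\int d^3a\,K\sum_{n<n_0}\frac1{n!}
\Big\langle F(b')\big(\tfrac L4\,\partial_1\!\cdot\partial_2\big)^n h_1(U(a))\,h_2(U(b))\Big\rangle\nonumber\\
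&+O\big((|W_1||W_2|)^{-8-n_0}\big)
+O\Big(\frac{e^{-\sqrt r}}{|W_1|^6|W_2|^6|W_1-W_2|^2}\Big).\label{I2exp}
\end{align}
Here $\partial_I$ is the gradient acting on $h_I$. Below, $C$ denotes constants independent of $r$ and $W_I$.

First we bound the integrand on the whole moduli space. Define $L_{IJ}=2(\tau^{-1})_{IJ}$. The function $\ell=\sum_JL_{1J}\varpi_J$ has flux $2\pi$ through hole 1 and none through hole 2. Together with its conjugate it gives the canonical map onto the annulus $e^{-L_{11}}<|w|<1$, where $|w|=e^{-\ell}$ and hole 2 is a circular slit at $|w|=e^{-L_{12}}$ \cite{Ahlfors}. In the collar $0<\ell<L_{12}$ each $\varpi_I$ is positive and harmonic, and it vanishes at $\ell=0$. Therefore
\be
\varpi_I=\frac{c_I}{2}\Big(\ell+\sum_{k\neq0}\gamma_{I,k}\frac{\sinh k\ell}{k}\,e^{ik\psi}\Big),
\qquad|\gamma_{I,k}|\leq\frac{kL_{12}}{\sinh kL_{12}},
\ee
because a Fourier coefficient of a positive function cannot exceed its mean. The product of the zero modes cancels in $\Delta$. With the trivial bound $\iint|\Delta|\leq2c_1c_2$ for $L_{12}<1$, this gives $\iint|\Delta|\leq Cc_1c_2e^{-L_{12}/2}$. By (\ref{E}), the integrand of $d^3c$ in (\ref{I2}) is then at most
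\be
C\,c_1^2c_2^2\,e^{-L_{12}}
\exp\left[-\tfrac12c_1W_1^2-\tfrac12c_2W_2^2-c_3(W_1-W_2)^2\right]. \label{bound}
\ee
Hence $|I_2|\leq C|W_1|^{-6}|W_2|^{-6}|W_1-W_2|^{-2}$, and in the same way $|I_1|\leq C|W_1|^{-8}$. Both D3-brane amplitudes are absolutely convergent.

Next we discard two regions. If $L_{12}>\sqrt r$, the bound (\ref{bound}) supplies a factor $e^{-\sqrt r}$. If $L_{11}$ or $L_{22}$ is less than $r$, the inequality $L_{II}\geq2/(c_1+c_2)$ forces $c_1+c_2>2/r$, and half of the exponent in (\ref{bound}) supplies $e^{-r/2}$. Both regions fall within the last error term of (\ref{I2exp}).

In the remaining region we pass to the closed string channel. The forms $\hat\omega=\tau^{-1}\omega$ are probability measures. Let $\hat U_I$ be the $\hat\omega_I$-average of the boundary values $U_i$, and let $X_I=W_I-\hat U_I$. Completing the square gives
\be
\cE=\hat\cE+2(L^{-1})_{IJ}X_I\cdot X_J,\qquad
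d^3c\;\Delta\Delta=\frac{128\,d^3L}{(\det L)^5}\,\hat\Delta\hat\Delta ,
\ee
where $e^{-\hat\cE}$ is the usual Koba--Nielsen factor built from the Neumann function. The range $L_{12}<e^{-\sqrt r}$ also falls within the error, because $\iint|\hat\Delta|\leq2$.

Outside that range the holes have size $O(e^{-r})$. Their distances from each other and from the unit circle are at least of order $e^{-\sqrt r}$. The standard pinching formulas \cite{Fay} then give, uniformly in the punctures and up to $O(e^{-r/2})$,
\be
\hat\omega_1=\frac{d\psi}{2\pi},\qquad
\hat\omega_2=P(\psi)\frac{d\psi}{2\pi},\qquad e^{-\hat\cE}=K,
\ee
with $L=L_{12}$. Thus $\hat U_1=U(a)$, $\hat U_2=U(b)$ and $\hat\Delta_{i-1,i}=-2\pi b_i'\,\hat\omega_1(i-1)\hat\omega_1(i)$. Trading the common rotation of the punctures for $\sigma$, we find
\be
-\big(U_{13}^2\hat\Delta_{41}\hat\Delta_{23}+U_{24}^2\hat\Delta_{12}\hat\Delta_{34}\big)
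=4\pi^2F(b')\,d^3a\,\frac{d\sigma}{2\pi}. \label{key}
\ee

It remains to integrate ${\cal G}=(\det L)^{-5}\exp[-2(L^{-1})_{IJ}X_I\cdot X_J]$. The power of the determinant is that of a normalized Gaussian in ten dimensions, so
\be
\partial{\cal G}/\partial L_{12}=\tfrac14\,\partial_1\!\cdot\partial_2\,{\cal G}.
\ee
We Taylor expand ${\cal G}$ in $L_{12}$ at fixed $X_I$. Since $L_{12}^2\leq L_{11}L_{22}/r$, the remainder after $n_0$ terms is at most $CL_{12}^{n_0}\prod_IL_{II}^{-5-n_0/2}e^{-W_I^2/L_{II}}$. We also have $\int d^3a\,d\sigma\,|F(b')|\leq Ce^{-L}$, so the remainder integrates to the first error term of (\ref{I2exp}).

In the retained terms the ranges can be extended to $(0,\infty)$ within the second error term. Each hole then gives
\be
\int_0^\infty\frac{dL_{II}}{L_{II}^5}\,e^{-2X_I^2/L_{II}}=\frac{h_I(\hat U_I)}{16\pi^2}.
\ee
The overall coefficient is $\pi^4ST\cdot128\cdot4\pi^2/(16\pi^2)^2=2\pi^2ST$, which proves (\ref{I2exp}). For one hole the measure is $c_1^3dc_1\,d^3a$, and the same split at $L_{11}=2/c_1=r$ proves (\ref{I1exp}).

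Summing over the source we arrive at our first result,
\be
\boxed{\;M=V-\pi^2ST\!\int\! d^3a\,K\Big[h(U(a))
-\Big\langle F(b')\,e^{\frac L4\partial_1\cdot\partial_2}h(U(a))\,h(U(b))\Big\rangle\Big]+O(h^3)\;}
\label{master}
\ee
where the exponential stands for its asymptotic series and
\be
h(U)=6\pi^2\int\frac{d\mu(W)}{(U-W)^8}. \label{h}
\ee

\subsection{parallel branes}

For $N$ D3-branes at distance $d$, eq.~(\ref{h}) gives $h=\lambda\alpha'^2/d^4$. Thus $H=1+h$ is the harmonic function of the supergravity solution. For coincident probes parallel to the source, $h$ takes the same value at every $U(b)$, and the integral over the second hole can be done. Define
\be
E_k=\sum_{i<j}S_{ij}\cos k(\psi_i-\psi_j),\qquad Q_n=\sum_{k\geq1}\frac{E_k}{k^n},
\ee
with $S_{12}=S_{34}=S$, $S_{23}=S_{14}=T$ and $S_{13}=S_{24}=-S-T$. In particular $Q_1=\ln K$ and $Q_2=2F(a)$. The Fourier series of $P$ gives
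\be
\int\frac{d\sigma}{2\pi}F(b')=-\frac12\sum_{k\geq1}E_ke^{-2kL},\qquad
\langle F(b')L^n\rangle=-\frac{n!}{2^{n+2}}\,Q_{n+1}, \label{mom}
\ee
and therefore
\be
M=V-\pi^2ST\int d^3a\,K\Big[h+\frac14\sum_{n\geq0}\frac{Q_{n+1}}{8^n}
(\partial_{m_1}\cdots\partial_{m_n}h)^2\Big]+O(h^3). \label{parallel}
\ee

In our normalization the slope renormalization identity of \cite{GS} reads
\be
\partial_HV(\sqrt HS,\sqrt HT)=-\pi^2ST\int d^3a\,K^{\sqrt H}.
\ee
Differentiating once more shows that the terms of (\ref{parallel}) without gradients are the Taylor expansion of $V(\sqrt HS,\sqrt HT)$ through order $h^2$. The two loop amplitude therefore reproduces the non-linear redshift of the D3-brane metric.

The sigma model itself is visible in (\ref{I1exp}) and (\ref{I2exp}). Adding a second hole inserts $-\frac1\pi\int dL\,d\sigma\,h\,U'^2$ into the one hole integrand, and $L/4$ is the Dirichlet propagator of $U$. This insertion is the first order term of
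\be
\exp\Big[-\frac1\pi\int dL\,d\sigma\,\big((\partial_LU)^2+H\,U'^2\big)\Big].
\ee
The exponent is the string action for the metric $H^{1/2}dU^2$ in the gauge $\sqrt\gamma\gamma^{ab}={\rm diag}(H^{-1/2},H^{1/2})$. This is the kind of vertex anticipated in \cite{Park,Kru}. By (\ref{key}), it is the degenerate form of the genus two superstring numerator.

\section{Analysis of the curvature corrections}

We now turn to the gauge theory. Let $m$ be the W-boson mass and $\e=1/\sqrt\lambda$. We expand in $\e$ with $\sqrt\lambda\,s/m^2$ and $\sqrt\lambda\,t/m^2$ held fixed.

\subsection{inversion of the source}

Two inputs are needed. The first is gauge/string duality in its multi-center form \cite{Mal}, which we assume. In the T-dual frame a source $\mu$ is a distribution of D-instantons, with string metric $4\alpha'H^{1/2}dU^2$ \cite{GGP}. The duality identifies the sum over planar holes with the disc amplitude ${\cal M}[H;U_i]$ in this background, where $H=1+h$. This functional is invariant under the change of coordinates $U\to\xi U$, $H\to\xi^{-4}H$. For slowly varying $H$ it has an expansion in derivatives of $H$ at the worldsheet, with coefficients that are smooth in $H$ and do not otherwise depend on $\mu$. The limit $\alpha'\to0$ at fixed $y$ removes the constant from $H$, so the planar gauge theory amplitude is ${\cal M}[h;U_i]$. We use this for a planar and for a spherical source.

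The terms of ${\cal M}$ of degree at most two in $H-1$ can be read off from (\ref{master}). The Taylor polynomials of the functions $(U-W)^{-8}$ span all harmonic polynomials. Hence (\ref{master}) holds with $h$ replaced by $H-1$ for any harmonic $H$.

The second input is a result of \cite{DH} in six dimensions and of \cite{CO} in ten. At every loop order, the planar SYM integrand divided by the tree amplitude is covariant under conformal maps of the dual coordinates. It has weight zero at each external point and weight four at each loop point. A four dimensional volume element compensates this weight. The gauge theory amplitude is therefore unchanged if we map the $y_i$ and the source plane together, and give the image of the plane the measure $\lambda/16\pi^4$ times its volume element. By (\ref{h}), the metric $h^{1/2}dU^2$ is invariant under this operation.

Write $y=(y^\mu,z,v)\in{\mathbb R}^4\times{\mathbb R}\times{\mathbb R}^5$, with the source at $z=v=0$. Let $e_z$ be the unit vector along $z$. Pick a point $y_*=(y_*^\mu,z_*,0)$ near the $y_i$, let $\bar y_*$ be its mirror image in $z=0$, and apply the inversion
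\be
\sqrt\e\,U=e_z-2z_*\frac{y-\bar y_*}{(y-\bar y_*)^2}.
\ee
It satisfies
\be
\e U^2=\frac{(y-y_*)^2}{(y-\bar y_*)^2},\qquad
\frac{4\e\,U_{ij}^2}{(1-\e U_i^2)(1-\e U_j^2)}=\frac{y_{ij}^2}{z_iz_j}. \label{inv}
\ee
The source becomes a four-sphere of radius $\lambda^{1/4}$, and the worldsheet sits near its center.

Let $U_\perp$ denote the last five components of $U$, and put $A(U)=U^2-2U_\perp^2$. The metric $\sqrt\lambda\,dy^2/4(z^2+v^2)$ becomes $dU^2/[1-2\e A+\e^2(U^2)^2]$. The harmonic function of the sphere is thus
\be
H=\left[1-2\e A+\e^2(U^2)^2\right]^{-2}
=1+4\e A+\e^2\left[12A^2-2(U^2)^2\right]+O(\e^3).
\ee
Now $H-1$ is of order $\e$, and it is a polynomial at each order. It follows that {\em the term of order $\e^n$ in the amplitude is determined by flat space integrands with at most $n$ holes}.

For $n=2$ we need only
\be
e^{\frac L4\partial_1\cdot\partial_2}A(U)A(\tilde U)=A(U)A(\tilde U)+L\,U\cdot\tilde U+\tfrac54L^2 .
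\ee
With $U=U(a)$, $\tilde U=U(b)$, and $S,T$ defined by (\ref{kin}), eq.~(\ref{master}) becomes
\begin{align}
M=V-\pi^2ST\int d^3a\,K\Big[&4\e A(U)+\e^2\big(12A(U)^2-2(U^2)^2\big)\nonumber\\
&-16\e^2\big\langle F(b')\big(A(U)A(\tilde U)+L\,U\cdot\tilde U+\tfrac54L^2\big)\big\rangle\Big]+O(\e^3).
\label{general}
\end{align}
This holds for any null quadrilateral of string size. In particular the four probes may sit at different points of $S^5$.

For coincident probes, $z_i=m$ and $v_i=0$, the formula simplifies. At each order in $\e$ the dependence on the arbitrary displacement of $y_*$ from the $y_i$ is polynomial, so $y_*$ may be complex. We choose it null separated from all four $y_i$. This imposes three linear conditions on $y_*^\mu$ and one condition on $z_*$, and they can be solved when $st(s+t)\neq0$. Then (\ref{inv}) gives $U_i^2=0$, so that $U(a)\cdot U(b)=F(a,b)$ and
\be
S=\frac{\sqrt\lambda\,s}{4\pi^2m^2},\qquad T=\frac{\sqrt\lambda\,t}{4\pi^2m^2}.
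\ee
We obtain our second result, $M=V+M_1/\sqrt\lambda+M_2/\lambda+O(\lambda^{-3/2})$, with
\begin{gather}
M_1=-4\pi^2ST\int d^3a\,K\,F(a),\label{M1}\\[1mm]
\boxed{\;M_2=-\pi^2ST\int d^3a\,K\Big[10F(a)^2-16\big\langle F(b')\,G\big\rangle\Big]\;}\label{M2}\\[1mm]
G=F(a)F(b)+L\,F(a,b)+\tfrac54L^2 .\nonumber
\end{gather}
The integrands are elementary and crossing symmetric. By the bounds of sec.~2.2 the integrals converge absolutely for ${\rm Re}\,S,{\rm Re}\,T\leq0$. Elsewhere they are defined by analytic continuation.

There is an immediate check, because $M_1$ can also be found without the inversion. In the original frame, rescale so that $H=1$ at the probe. Since $H$ is harmonic, the only invariant with two derivatives is $(\partial H)^2$. By (\ref{parallel}) it multiplies $Q_2/32=F(a)/16$. At distance $u$ from the plane we have $H=\lambda/16u^4$, so $(\partial H)^2=64\e$ where $H=1$. This reproduces (\ref{M1}). The two loop integrand with a planar source and the one loop integrand with a spherical source give the same function of $S$ and $T$.

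\subsection{low energy expansion}

Write
\be
M=1-ST\left[\zeta_2+w_1(S+T)+w_2(S^2+T^2)+w_{11}ST+\cdots\right].
\ee
The first coefficient receives no correction from (\ref{M1}) or (\ref{M2}), in agreement with the non-renormalization of $F^4$. For the others we expand $K=e^{Q_1}$ and use the elementary integrals
\begin{align}
\pi^2\!\int d^3a\,E_k&=\frac{3(S+T)}{2k^2},\nonumber\\
\pi^2\!\int d^3a\,E_kE_l&=2\zeta_2\delta_{kl}(S^2+ST+T^2)-\frac{q_{kl}}4(S^2+4ST+T^2).
\end{align}
Here $q_{kl}=(k+l)^{-2}+(k-l)^{-2}$ for $k\neq l$, and $q_{kk}=5/(4k^2)$. Partial fractions give
\be
\sum_{k,l}\frac{q_{kl}}{k\,l^n}=2\zeta(n+1,2)+2\zeta(n+2,1)+2\zeta_{n+3}.
\ee
This equals $4\zeta_2\zeta_3-5\zeta_5$ for $n=2$ and $\zeta_3^2+\frac56\zeta_6$ for $n=3$.

By (\ref{mom}), the $L^2$ term contributes $\frac52Q_3$ to the bracket in (\ref{M2}). The term $F(a)F(b)$ starts at cubic order. The quadratic terms are
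\be
\begin{array}{l|cc}
\pi^2\int d^3a\ \text{of}&S^2+T^2&ST\\ \hline
\frac52Q_1Q_3&\frac{395}{48}\zeta_6-\frac58\zeta_3^2&\frac{20}3\zeta_6-\frac52\zeta_3^2\\[1mm]
10F(a)^2&\frac{15}2\zeta_6&\frac{15}4\zeta_6\\[1mm]
-16\langle F(b')LF(a,b)\rangle&\frac{109}{48}\zeta_6+\frac58\zeta_3^2&-\frac{17}{12}\zeta_6+\frac52\zeta_3^2
\end{array}
\ee

To obtain the last row, write $b_i$ as an integral of $P$. Up to a constant that cancels, three Poisson kernels give
\be
\langle L\,P(\psi)P(\chi)P(\vartheta)\rangle=\Xi\equiv
{\sum_{k+l+j=0}}'\ \frac{e^{i(k\psi+l\chi+j\vartheta)}}{(|k|+|l|+|j|)^2}.
\ee
Let $2\pi p_1,2\pi p_2,2\pi p_3$ be the gaps between these three points, and let $e_2,e_3$ be the elementary symmetric polynomials in the $p_i$. After the other two punctures are integrated out, the two entries are $-\pi^4\int d^2p\,\Xi\,(2e_2-\frac{10}3e_3)$ and $-\pi^4\int d^2p\,\Xi\,(\frac83e_2-\frac{40}3e_3)$.

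The cosine transforms of $e_2$ and $e_3$ are $-1/(8\pi^2k^2)$ and $1/(4\pi^4k^4)-1/(24\pi^2k^2)$ for the mode $(k,-k,0)$. They are $0$ and $(k^2+l^2+j^2)/(16\pi^4k^2l^2j^2)$ when no index vanishes. Hence $\pi^4\int\Xi e_2=-\frac{63}{32}\zeta_6$ and $\pi^4\int\Xi e_3=\frac3{16}\zeta_3^2-\frac12\zeta_6$, which gives the row.

In the sum of the three rows $\zeta_3^2$ cancels, and we find
\begin{align}
w_1&=\zeta_3+\frac{3\zeta_4}{\sqrt\lambda}+\frac{15\zeta_5}{4\lambda}+\cdots,\nonumber\\
w_2&=\zeta_4+\frac{4\zeta_2\zeta_3+5\zeta_5}{2\sqrt\lambda}+\frac{18\zeta_6}{\lambda}+\cdots,\\
w_{11}&=\frac{\zeta_4}4+\frac{10\zeta_5-4\zeta_2\zeta_3}{\sqrt\lambda}+\frac{9\zeta_6}{\lambda}+\cdots.\nonumber
\end{align}
The $1/\lambda$ terms are new predictions for the $D^2F^4$ and $D^4F^4$ couplings on the Coulomb branch.

\subsection{comparison with the cusp anomalous dimension}

As $T\to-\infty$ the amplitude must behave as $(-T)^J$, where $J=-\Gamma_{\rm cusp}(\phi)$ and $s=4m^2\sin^2(\phi/2)$ \cite{Regge}. Put $\varphi=\phi^2/4\pi^2$. The classical and one loop string results of \cite{DF}, eqs.~(6.5) and (6.6) there, and the exact Bremsstrahlung function \cite{CHMS} give
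\be
-\Gamma_{\rm cusp}=\sqrt\lambda\left(\varphi+\tfrac52\varphi^2+\tfrac{37}4\varphi^3\right)
-\tfrac32\varphi-\left(\tfrac{53}8-3\zeta_3\right)\varphi^2+\frac{3\varphi}{8\sqrt\lambda}+\cdots .
\ee
Since $\varphi=\e S+\frac{\pi^2}3\e^2S^2+\frac{8\pi^4}{45}\e^3S^3+\cdots$, one should find $J=S+\e J_1+\e^2J_2+\cdots$ with
\begin{align}
J_1&=-\tfrac32S+\big(\tfrac{\pi^2}3+\tfrac52\big)S^2,\label{J1}\\
J_2&=\tfrac38S+\big(3\zeta_3-\tfrac{\pi^2}2-\tfrac{53}8\big)S^2
+\big(\tfrac{8\pi^4}{45}+\tfrac{5\pi^2}3+\tfrac{37}4\big)S^3.\label{J2}
\end{align}
None of these numbers entered our derivation. We now recover them from (\ref{M1}) and (\ref{M2}).

The limit is governed by $x\to0$ with $\eta=-Tx$ fixed. The disc becomes a strip $0<\theta<\pi$ of length $\ln(-T/\eta)+O(1)$. Away from its ends, with $\rho$ the coordinate along it,
\be
a_3=1-a_1=\theta/\pi,\qquad\pi a_{2,4}=\sqrt x\,e^{\mp\rho}\sin\theta .
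\ee
Thus $\pi^2d^3a=dx\,d\nu$ with $d\nu=\sin^2\theta\,d\theta\,d\rho/\pi$, and
\be
F(a)=Sf-\eta g,\qquad f=\theta(\pi-\theta),\qquad g=\sin^2\theta.
\ee
A bar will denote $\int_0^\pi\sin^2\theta\,d\theta/\pi$, and $\Av$ the average with weight $\eta^{-S}e^{-\eta}d\eta/\Gamma(1-S)$. Then $M_1/V\to4S\,\Av\int d\nu\,F$. Using $\Av\,\eta=1-S$, $\bar f=\frac{\pi^2}{12}+\frac14$ and $\bar g=\frac38$, the coefficient of $\ln(-T)$ is $4S[S\bar f-(1-S)\bar g]$. This is (\ref{J1}).

For two holes at separation $\rho$, rotation about the first moves the second with
\be
\theta_2'=\frac{\sin\theta_2\sinh\rho}{\sin\theta_1},\qquad
\rho'=\frac{\cos\theta_2\cosh\rho-\cos\theta_1}{\sin\theta_1},\qquad
dL\,d\sigma=\frac{\sin^2\theta_1}{D}\,d\rho\,d\theta_2,
\ee
where $D=\prod_\pm[\cosh\rho-\cos(\theta_1\pm\theta_2)]$. With $R=\sinh^2\rho/D-1$ this gives
\be
\frac{M_2}V\to S\,\Av\Big[10\int d\nu\,F^2+8\iint d\nu_1d\nu_2\,\big(S+(S+\eta)R\big)\,G\Big]. \label{M2R}
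\ee
Inside $G$ we have $F(a,b)=Sf_{12}-\eta g_{12}$, with
\be
f_{12}=\tfrac{\pi^2}4-\big(\tfrac\pi2-\theta_1\big)\big(\tfrac\pi2-\theta_2\big),\qquad
g_{12}=\sin\theta_1\sin\theta_2\cosh\rho .
\ee

At large separation $R\to0$ and $G\to G_\infty=F(a)F(b)-\eta g_1g_2$, both exponentially fast. This factorization persists when a hole is near an end of the strip, with $g=\pi^2a_2a_4/x$, because $L\to2\pi^2a_2b_4/x$ when the first hole is the one nearer to arc 4. The factorized part of (\ref{M2R}) contributes to $\ln M$ at order $\e^2$ the amount
\be
8S^2\Big[{\rm Var}\Big(\int d\nu\,F\Big)-\Av\,\eta\Big(\int d\nu\,g\Big)^2\Big].
\ee
Now $\int d\nu\,f=\bar f\ln(-T/\eta)+{\rm const}$, and likewise for $g$. The $\ln^2(-T)$ term cancels because ${\rm Var}\,\eta=\Av\,\eta$, so the Regge logarithms exponentiate. In the single logarithm the identity ${\rm Cov}(\eta,Y)=\Av(\eta\,\partial_\eta Y)$ removes the end constants and leaves $\frac32SJ_1$.

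The rest of (\ref{M2R}) is local along the strip. Let $\cI[Y]$ be the integral of $Y$ over $\rho\in{\mathbb R}$ and over both angles with the barred measure. Then
\be
J_2=\tfrac32SJ_1+S\,\Av\Big[10\,\overline{F^2}+8S\,\cI[G-G_\infty]+8(S+\eta)\,\cI[RG]\Big].
\ee
With the integrals of the appendix, the four terms contribute, in order,
\be
\begin{array}{c|c|c}
S&S^2&S^3\\ \hline
0&-\frac94&\frac{\pi^2}2+\frac{15}4\\[1mm]
\frac{25}4&-\frac{5\pi^2}4-\frac{225}{16}&\frac{\pi^4}6+\frac{5\pi^2}4+\frac{245}{16}\\[1mm]
0&\frac52\zeta_3+\frac94&\frac{7\pi^4}{90}+\frac{5\pi^2}{12}+\frac72\\[1mm]
-\frac{47}8&\frac12\zeta_3+\frac{3\pi^2}4+\frac{119}{16}&-\frac{\pi^4}{15}-\frac{\pi^2}2-\frac{213}{16}
\end{array}
\ee
The columns add up to (\ref{J2}) exactly. In the $AdS_5\times S^5$ sigma model these three columns are a two loop, a one loop and a classical effect, respectively.

\section{Conclusion}

We have evaluated the planar one and two loop amplitudes at large brane separation. They need no counter vertex, and their finite parts generate the brane geometry through second order in the harmonic function. Given gauge/string duality, the same two integrands determine open string scattering on $AdS_5\times S^5$ through order $1/\lambda$. To this order, the hope of \cite{Park} that flat space loops can replace quantization in the curved background is realized. We have not proved the exponentiation to all orders, which is the content of the duality assumed in sec.~3.1.

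Several problems remain. The $\lambda^{-3/2}$ term requires only the three hole analogue of (\ref{I2exp}), evaluated on the quadratic function $A$. It would also be useful to reduce (\ref{M1}) and (\ref{M2}) to single integrals over $x$. We have not done so, and our comparison with \cite{AAHZ} is limited to the Regge trajectory and the $F^4$ term. The new coefficients in sec.~3.2 can be used to refine the finite coupling Pad\'e model of that work.

The mechanism is related to that of Fischler and Susskind \cite{FS}. There a small hole emits a closed string of zero momentum, and the resulting divergence forces a shift of the background. Here the closed string carries transverse momentum, and its propagator is the finite function $h$. The shift of the background is already contained in the amplitude.

\appendix
\section{Strip integrals}

The one hole averages are
\be
\overline{f^2}=\tfrac{\pi^4}{60}+\tfrac34,\qquad
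\overline{fg}=\tfrac{\pi^2}{16}+\tfrac{15}{64},\qquad\overline{g^2}=\tfrac5{16}.
\ee
For two holes put $\Sigma_k=\sin k\theta_1\sin k\theta_2$. Then
\be
L=\sum_{k\geq1}\frac2k\,\Sigma_ke^{-k|\rho|},\qquad
\Sigma_1R=\sum_{k\geq1}(\Sigma_{k+1}-\Sigma_{k-1})\,e^{-k|\rho|}. \label{modes}
\ee
Integrating term by term gives
\begin{align}
\cI[Lf_{12}]&=\sum_{k\geq1,\,k\neq2}\frac{16(-1)^{k+1}}{k^4(k^2-4)^2}-\tfrac9{256}
=\tfrac{7\pi^4}{720}+\tfrac{5\pi^2}{96}+\tfrac{37}{128},\nonumber\\
\cI[Rf_1f_2]&=-\bar f^{\,2}+\frac1{16}\sum_{j\geq1}\frac{(2j+1)^2}{j^5(j+1)^5}
=-\tfrac{\pi^4}{120}+\tfrac{\pi^2}{16}-\tfrac{15}{16},\nonumber\\
\cI[Lg_{12}-g_1g_2]&=\tfrac{19}{128},\qquad\cI[L^2]=\tfrac14\zeta_3+\tfrac{11}{32},\nonumber\\
\cI[Rf_1g_2]&=-\tfrac{\pi^2}{32}-\tfrac{21}{256},\qquad\cI[Rg_1g_2]=-\tfrac{17}{128}.
\end{align}

Three more integrals are simpler in the variables $L,\sigma$. With $P_\pm=P(\pm\theta_1)$ one has $\cI[RY]=2\,\overline{g_1\langle P_+'P_-'Y\rangle}$ and $g_{12}=\frac12g_1(P_++P_-)$. The $\theta_1$ integral truncates the Fourier series. With $q=e^{-2L}$,
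\be
\cI[RL^n]=\int_0^\infty dL\,L^n(q^2-q),\qquad
\cI[RLg_{12}]=\int_0^\infty dL\,L\,\frac{-15q+21q^2-9q^3}{16}.
\ee
Thus $\cI[RL]=-\frac3{16}$, $\cI[RL^2]=-\frac7{32}$ and $\cI[RLg_{12}]=-\frac{43}{256}$.

For the last integral, (\ref{modes}) gives
\be
\cI[RLf_{12}]=\frac{\pi^2}4\cI[RL]
-\sum_{k,l\geq1}\frac{4(k+l)\,t_{kl}^2}{kl\,[(k+l)^2-1]}+\sum_{k\geq1}\frac{4t_{k1}^2}{k^2}.
\ee
Here $t_{kl}=0$ for even $k+l$. For odd $k+l$,
\be
t_{kl}=\frac12\Big[\frac1{(k+l)^2-1}-\frac1{(k-l)^2-1}\Big],
\ee
with the last fraction read as $-\frac14$ when $|k-l|=1$. In the double sum the terms with $|k-l|=1$ give $\frac1{16}$. The others split into two parts, telescoping in $k+l$ and in $k-l$, and give $\frac1{32}(2\zeta_4-2\zeta_3+2\zeta_2-3)$. The single sum is $\frac1{32}(2\zeta_4+5\zeta_2-\frac{37}4)$. Altogether
\be
\cI[RLf_{12}]=\tfrac1{16}\zeta_3-\tfrac{\pi^2}{32}-\tfrac{33}{128}.
\ee

\end{document}
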